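# Hyperbolic loop orbits and chaos at all but a discrete set of energies in a rational galactic potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study plane motion in the rational galactic potential of Zotos (2013), for which chaos was observed numerically at two parameter choices. In the 1:1 resonance we prove, for all positive couplings, that the topological entropy is positive at every positive energy outside a discrete set. This includes the case with exact straight-line periodic orbits. For unequal frequencies the same holds above a threshold given by a Hill equation. The chaos comes from a pair of loop orbits, which are hyperbolic at every energy in this range. We also replace the quasi-integral test for the stability of the axial orbit by an exact criterion.

## 1. Introduction

A galaxy is a self-gravitating system so large that each of its stars moves, to a good approximation, in a smooth mean potential. The shape of the galaxy reflects the families of orbits which this potential admits. Box orbits pass close to the center, loop orbits circulate around it, and chaotic orbits may wander between the two kinds of motion.

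To decide which families are present, one needs a dynamical model (see Binney & Tremaine, 2008). The usual tool is then the surface of section. It samples only finitely many orbits and parameter values, so it cannot show whether the chaos is a general property of the model.

This article has two aims: (i) to prove that the rational potential of Zotos (2013) is chaotic throughout its resonant parameter range, apart from isolated energies, and (ii) to identify the periodic orbits responsible. Section 2 describes the model, Section 3 states the outcomes, and Section 4 proves them. Section 5 contains the discussion.

## 2. Description of the dynamical model

Perturbed harmonic oscillators have served as local galactic models since Hénon & Heiles (1964). Their main periodic orbits have been studied by normal forms and averaging (Belmonte et al., 2006; Alfaro et al., 2012; Marchesiello & Pucacco, 2015). Meromorphic non-integrability is known for quartic examples (Acosta-Humánez et al., 2017). These methods do not by themselves give chaotic real orbits.

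Zotos (2013) introduced the potential

$$V=\frac12\left[\frac{x^2}{A+\alpha_1y^2}+\frac{y^2}{B+b_1x^2}\right],\qquad A,B,\alpha_1,b_1>0. \tag{1}$$

He showed that $x=\pm y$ are exact periodic orbits when $A=B$ and $\alpha_1=b_1$. He found chaotic regions numerically for $A=B=1$ and energy $h=1$, and he discussed the stability of the $y$ axis with a fitted quasi-integral. We know of no proof of chaos for (1).

Exchanging the axes if necessary, assume $A\ge B$. Measuring lengths in units of $\sqrt{hA}$ and time in units of $\sqrt A$ turns the level of energy $h>0$ into

$$H=\tfrac12(p_x^2+p_y^2)+V=1,\qquad V=\frac12\left[\frac{x^2}{1+ay^2}+\frac{\omega^2y^2}{1+bx^2}\right], \tag{2}$$

with $\omega^2=A/B\ge1$, $a=h\alpha_1$ and $b=h\omega^2b_1$. We write $\mathbf r=(x,y)$ and $r=\|\mathbf r\|$. The level is not assumed to be compact.

Small oscillations transverse to the orbit $x=\sqrt2\cos t$, $y=0$ obey

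$$\ddot\eta+q(t)\eta=0,\qquad q(t)=\frac{\omega^2}{1+2b\cos^2t}-2a\cos^2t. \tag{3}$$

Let $\lambda(h)$ be the lowest eigenvalue of $-d^2/dt^2-q$ on functions with $\eta(t+\pi)=-\eta(t)$. It increases strictly from $\lambda(0)=1-\omega^2$ to $+\infty$. Let $h_0$ be its zero. In particular, **$h_0=0$ when $A=B$**.

## 3. Main outcomes

Fix $A,B,\alpha_1,b_1>0$. Call an orbit *antiperiodic* if $\mathbf r(t+T)=-\mathbf r(t)$ for some $T>0$, and call $\int_0^T\|\dot{\mathbf r}\|^2dt$ its action.

**Theorem 1.** *Let $h>h_0$. Among the antiperiodic orbits on which $x$ and $y$ each vanish once in $[0,T)$, exactly two have least action. They are the two senses of rotation $\Gamma_\pm$ of one loop, symmetric about both axes. They are hyperbolic and depend analytically on $h$.*

**Theorem 2.** *There is a bounded set $E\subset(h_0,\infty)$, which can accumulate only at $h_0$, such that for every $h>h_0$ outside $E$:*

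1. *the unstable manifold of each of $\Gamma_\pm$ crosses the stable manifold of the other, with contact of finite order;*
2. *the energy level contains a compact invariant set of positive topological entropy;*
3. *every real-analytic first integral on the level is constant.*

For $A=B$ the theorem covers all positive energies, with no restriction on $\alpha_1$ and $b_1$. Taking $\alpha_1=b_1$ proves the coexistence of the exact straight-line orbits with chaos, outside $E$.

**Proposition 3.** *Let $A=B$. There is a strictly decreasing function $b_*$, with $(1+2a)^{-1/2}<b_*(a)<3/2$, such that the $y$ axis orbit is elliptic for $b<b_*(a)$ and hyperbolic for $b>b_*(a)$. Its linear stability changes exactly once as $h$ increases.*

The quasi-integral test of Zotos (2013, eq. 19) predicts instability at $h=1$ when $b_1-\alpha_1>0.2$. The point $(\alpha_1,b_1)=(0.1,0.4)$ lies in the range stated for that test, yet the orbit is elliptic there, since $0.4<1.2^{-1/2}$.

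## 4. Theoretical approach

In Sections 4.1–4.5 we assume $h>h_0$.

### 4.1 Two convexity properties

Put

$$f=\frac{x^2}{1+ay^2},\quad g=\frac{\omega^2y^2}{1+bx^2},\quad P=\frac{ay^2}{1+ay^2},\quad Q=\frac{bx^2}{1+bx^2}.$$

For $c\in[0,\infty)^2$, the function $V_c=V(\sqrt{c_1}\,x,\sqrt{c_2}\,y)$ satisfies

$$2V_c=\frac{c_1f}{1-P+Pc_2}+\frac{c_2g}{1-Q+Qc_1}. \tag{4}$$

Also $\mathbf r\cdot\nabla V=(1-P)f+(1-Q)g>0$ for $\mathbf r\ne0$, and $V_{xy}<0$ for $xy>0$.

Introduce canonical variables by

$$(x,p_x)=\sqrt{2I_1}\,(\cos\theta_1,-\sin\theta_1),\qquad (\omega y,p_y)=\sqrt{2\omega I_2}\,(\cos\theta_2,-\sin\theta_2),$$

and write $|I|=I_1+\omega I_2$. Then

$$H=|I|-\tfrac12(x^2P+\omega^2y^2Q),\qquad I\cdot\partial_IH=\tfrac12\left(\|\dot{\mathbf r}\|^2+\mathbf r\cdot\nabla V\right). \tag{5}$$

Thus $H$ is analytic up to $I_1I_2=0$, even in $\theta$, and $\pi$-periodic in each angle. The action of an antiperiodic orbit equals $\int I\cdot d\theta$.

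The *grid* consists of the vertical lines $\theta_1\in\pi/2+\pi\mathbb Z$ and the horizontal lines $\theta_2\in\pi/2+\pi\mathbb Z$. On it, $H=|I|$, $\partial_\theta H=0$ and $\dot\theta=(1,\omega)$. Orbits therefore cross grid lines in one direction only.

**Lemma 1.** *For $\theta$ off the grid and $I_1,I_2>0$, the Hessian $\partial_I^2H$ is positive on the tangent to the level curve of $H(\theta,\cdot)$. For every $\theta$ the set $\{I\ge0:H\le1\}$ is convex.*

*Proof.* Differentiate along the line $(I_1(1+\tau\xi),I_2(1+\tau\eta))$ at $\tau=0$. With $U_1=f(P\eta-\xi)$ and $U_2=g(Q\xi-\eta)$, formula (4) gives

$$2H'=p_x^2\xi+p_y^2\eta-U_1-U_2,\qquad H''=P\eta\,U_1+Q\xi\,U_2.$$

If $\xi\eta\le0$ and $(\xi,\eta)\neq0$, then $H''>0$. Otherwise take $\xi,\eta>0$. Then $H'=0$ gives $U_1+U_2\ge0$. Since $PQ<1$, the $U_i$ cannot both be nonnegative. If $U_1\ge-U_2>0$, then $P\eta>\xi>Q\xi$, so $H''>0$. The other case is symmetric. Hence $H$ has no interior maximum on any segment, which gives convexity. ∎

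Let $\mathcal X$ be the space of $H^1_{\rm loc}$ functions with $x(t+\pi)=-x(t)$. For nonzero $x,y\in\mathcal X$, with integrals over a period, set

$$K_1=\int\dot x^2,\qquad K_2=\int\dot y^2,\qquad J_c=2(c_1K_1+c_2K_2)\int(1-V_c),\qquad J=J_{(1,1)}.$$

Up to a linear change of time, the critical points of the Maupertuis functional $J$ with $J>0$ are the antiperiodic orbits of (2). At such a point $J$ is the square of the action.

**Lemma 2.** *Suppose that $x,y$ vanish only on null sets, that $J>0$, and that $(1,1)$ is a critical point of $c\mapsto J_c$. Then it is the unique maximum point on $[0,\infty)^2$, and the Hessian there is negative definite.*

*Proof.* Put $\bar f=\int f$, $\bar g=\int g$, $\bar P=\int Pf/\bar f$ and $\bar Q=\int Qg/\bar g$. Put $k_1=\bar f-\bar Q\bar g$, $k_2=\bar g-\bar P\bar f$ and $k=k_1+k_2$. Criticality says that

$$k=2\pi-\bar f-\bar g>0,\qquad k_i/k=K_i/(K_1+K_2).$$

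For $c\ne0$ set $\bar c=(k_1c_1+k_2c_2)/k$, so that $J_c=J\,\bar c\,(2\pi-2\int V_c)/k$. It suffices to prove

$$2\int V_c-\bar f-\bar g\ \ge\ k(1-1/\bar c). \tag{6}$$

Let $d_1=1-\bar P+\bar Pc_2$, $d_2=1-\bar Q+\bar Qc_1$, $U_1=\bar f(c_1-d_1)$ and $U_2=\bar g(c_2-d_2)$. Then $U_1+U_2=k(\bar c-1)$. By (4) and Jensen's inequality, the left side of (6) is at least $U_1/d_1+U_2/d_2$.

Let $\nu>0$ be the median of $1,c_1,c_2$. It is the point of the interval between any two of these numbers that is nearest to the third. Now $d_1$ lies between $1$ and $c_2$, $d_2$ between $1$ and $c_1$, and $\bar c$ between $c_1$ and $c_2$. Hence

$$(c_i-d_i)(\nu-d_i)\ge0,\qquad(\bar c-1)(\bar c-\nu)\ge0.$$

Consequently

$$\frac{U_1}{d_1}+\frac{U_2}{d_2}\ge\frac{U_1+U_2}{\nu}\ge\frac{U_1+U_2}{\bar c},$$

which is (6). Finally, $P$ and $Q$ are continuous and nonconstant. So Jensen's inequality is strict for $c\ne(1,1)$, with a gap of at least $\delta\|c-(1,1)\|^2$ near $(1,1)$, for some $\delta>0$. ∎

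### 4.2 The loop orbit

In the spirit of Nehari (1960), define

$$N(x,y)=\sup_cJ_c,\qquad \mathcal N=\inf N.$$

By Lemma 2, every antiperiodic orbit not lying on an axis has action $\sqrt N\ge\sqrt{\mathcal N}$.

Call a pair *monotone* if $x$ is even, $y$ is odd, and on $[0,\pi/2]$ the function $x$ decreases to $0$ while $y$ increases from $0$, both weakly.

**Lemma 3.** *The infimum $\mathcal N$ is attained by a monotone pair that is an orbit $\Gamma$. Every antiperiodic orbit off the axes with action $\sqrt{\mathcal N}$ passes through $\theta\equiv(0,\pi/2)\pmod\pi$.*

*Proof.* Rearrange $|x|$ symmetrically decreasing about $0$, and $|y|$ about $\pi/2$, to obtain a monotone pair. This does not increase $K_1$ or $K_2$, by the Pólya–Szegő inequality. It does not decrease $\int V_c$, by the Hardy–Littlewood inequality applied to each term of $V$ (see Lieb & Loss, 2001). So it does not increase $N$.

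For a monotone pair, $x(0)>0$ and $y(t)^2\le K_2|t|$, so $\int x^2/y^2=\infty$. Likewise $\int y^2/x^2=\infty$. By monotone convergence, $\int V_c\to\infty$ as $\|c\|\to\infty$. Since $V_c$ increases along rays in $c$, the supremum defining $N$ is attained in a fixed compact set, for this pair and all pairs near it.

Take a minimizing sequence of monotone pairs with $K_1=K_2=1$. A uniform limit has $K_i\le1$ and satisfies $2(c_1+c_2)\int(1-V_c)\le\mathcal N$ for all $c$. Thus neither component vanishes identically, and the limit is a minimizer.

Consider any monotone minimizer. On the edge $c_2=0$, the maximum of $J_c$ is $\pi^2K_1/\int x^2\ge\pi^2$. If $\mathcal N=\pi^2$, we could normalize $x=\sqrt2\cos t$, and $c=(1,0)$ would be a maximum point. But at that point

$$\partial_{c_2}J_c=\pi\int(\dot y^2-qy^2)>0,$$

because $\lambda(h)>0$. Hence $\mathcal N>\pi^2$.

By the first-order condition for minimizing a maximum of smooth functions, there is a probability measure $\mu$ on the maximum points $c$ with $\int D_{(x,y)}J_c\,d\mu=0$. Each edge contains at most one maximum point. If $\mu$ were carried by the edges, this equation would force $x\propto\cos t$ and $\mathcal N=\pi^2$, or $y\propto\sin t$ and $\mathcal N=\pi^2/\omega^2$. Both are excluded.

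So $\mu$ charges the interior. Then $x$ and $y$ solve linear second-order equations with bounded coefficients, and have isolated zeros. By Lemma 2 the maximum point is unique. After scaling it to $(1,1)$, the pair is a critical point of $J$, hence an orbit.

Finally, take an orbit of action $\sqrt{\mathcal N}$. Its rearrangement is a monotone minimizer. At the interior maximum point of that minimizer, equality must hold in the Hardy–Littlewood inequality. Hence $x^2$ and $y^2$ are oppositely ordered. At a zero of $y$, the function $x^2$ is therefore maximal, and $\dot x=0$. ∎

**Lemma 4.** *$\Gamma$ is hyperbolic, with positive multipliers over the time $T$.*

*Proof.* Consider the arc in the first quadrant, $0\le t\le t_1=T/2$. Put $u_1=-\dot x\ge0$, $u_2=\dot y\ge0$ and $\kappa=-V_{xy}$, which is positive inside the arc. Then

$$\ddot u_1+V_{xx}u_1=-\kappa u_2,\qquad \ddot u_2+V_{yy}u_2=-\kappa u_1.$$

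By variation of constants, a double zero of either function would make it negative nearby. So $u_1,u_2>0$ inside the arc and $\dot u_2(t_1)<0$. Also $u_2(0)>0$ and $u_1(t_1)>0$, since the orbit does not lie on an axis.

Let $\xi$ solve the variational equation with $\xi(0)=0$ and $\dot\xi(0)=(1,0)$. This variation preserves the energy. Its normal component is a positive multiple of $D=u_2\xi_1+u_1\xi_2$. Both Wronskians $u_i\dot\xi_i-\dot u_i\xi_i$ equal $\Omega(t)=\int_0^t\kappa D$, so

$$\frac{d}{dt}\frac{D}{u_1u_2}=\Omega\,(u_1^{-2}+u_2^{-2}).$$

As $D>0$ for small $t>0$, it stays positive on $(0,t_1)$. Then $0<\Omega(t_1)=-\dot u_2(t_1)\xi_2(t_1)$, so $D(t_1)>0$ as well.

The arc is thus a geodesic of the Jacobi metric $2(1-V)\|d\mathbf r\|^2$ with no point conjugate to its start. Its index form is positive on variations vanishing at both ends.

The arc meets the axes, which are geodesics, at right angles. The scaled arcs $(\sqrt{c_1}x,\sqrt{c_2}y)$ also end on the axes. By the Cauchy–Schwarz inequality their lengths are at most $\frac12\sqrt{J_c}$, with equality at $c=(1,1)$. By Lemma 2, the index form with free ends is negative definite on a two-dimensional space. Subtracting the parts that vanish at the ends, we see that it is negative definite on the normal Jacobi fields.

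Let $C,S$ be the normal Jacobi fields with initial data $(1,0)$ and $(0,1)$, evaluated at the end of the arc. In this basis the form has matrix

$$\begin{pmatrix}CC'&SC'\\SC'&SS'\end{pmatrix}.$$

Since $CS'-SC'=1$, its determinant is $SC'$, which is therefore positive. The next quarter of the loop is the mirror image of the first. The monodromy over both quarters has trace $2(CS'+SC')=2+4SC'>2$. ∎

### 4.3 Orbits as shortest paths

From now on, an *orbit* has $H=1$ and $I_1,I_2>0$. For large $R$, define on the $\theta$-plane

$$\mathcal C_\theta=\{I\ge0:\ H\le1,\ |I|\le R\},\qquad F(\theta,v)=\max_{I\in\mathcal C_\theta}I\cdot v,\qquad L=\int F(\theta,\dot\theta)\,dt.$$

The convex set $\mathcal C_\theta$ contains the triangle $\Delta=\{I\ge0:|I|\le1\}$ and equals it on the grid. So $F\ge0$ everywhere, and $F\le\|v\|$ on the grid. Subtracting a constant covector interior to $\Delta$ makes $F$ positive definite without changing the minimizers. Hence shortest paths exist.

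By Lemma 1, the projection of an orbit has $L\le\int I\cdot d\theta$, with equality if $|I|\le R$. In that case, off the grid, $I$ is the only maximizer in the definition of $F$.

**Lemma 5.** *Let $R$ be large enough, locally uniformly in $h$. A shortest path with ends on the grid is either the projection of an orbit with $|I|<R$, or it is flat, meaning that $L=\int I\cdot d\theta$ for a constant $I\in\Delta$.*

*Proof.* Let $\rho(\theta,e)$, for $e\ge0$ and $|e|=1$, be the radial function of $\mathcal C_\theta$. By (5) it is Lipschitz in $\theta$, with $\|\nabla_\theta\rho\|\le Ce_1e_2$.

Parametrize the path by Euclidean length. We use the Euler–Lagrange inclusion of Clarke (1975): a Lipschitz minimizer of a locally Lipschitz Lagrangian has an absolutely continuous costate $I$ with $(\dot I,I)\in\partial F(\theta,\dot\theta)$ almost everywhere. Here this says that $I$ is a maximizer for $F(\theta,\dot\theta)$. It also says that $(\dot I,I)$ is a convex combination of the pairs $((e\cdot\dot\theta)\nabla_\theta\rho,\ \rho e)$ over maximizing $e$, together with $(0,0)$ if $F=0$.

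It follows that $\|\dot I\|\le C'\min(I_1,I_2)$. If $I_1I_2$ vanishes once, then $I$ is constant and the path is flat. Otherwise, while $|I|<R$, we have $H=1$, $\dot\theta=\sigma\,\partial_IH$ and $\dot I=-\sigma\,\partial_\theta H$ with $\sigma>0$. Off the grid this follows from uniqueness of the maximizer. On the grid it follows from $\nabla_\theta\rho=0$. These are Hamilton's equations, reparametrized.

It remains to exclude $|I|=R$. A passage through one square of the grid has length at most $2\pi$, by comparison with the boundary of the square. It starts with $r^2\le2$, whereas $|I|=R$ requires $r^2\ge(2R-2)/\omega^2$. Put $M=\max(a,b)$. For $r\ge1$ we have $\mathbf r\cdot\nabla V\ge(1+M)^{-2}r^{-2}$, so (5) gives

$$I\cdot\dot\theta\ge\frac{|\dot r|}{(1+M)\,r}.$$

The length needed to reach $|I|=R$ thus grows like $\log R$, and exceeds $2\pi$ for large $R$. ∎

Continuity of the costate gives the following **splicing rule**. If a shortest path between grid points follows one such orbit and then another, the two orbits are the same.

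Put $w=(\pi,\pi)$, and let $\ell$ be the least length of a path with displacement $w$.

**Lemma 6.** *We have $\ell=\sqrt{\mathcal N}>\pi$. The minimizing paths are the periods of $\Gamma$ and of its translates by $\pi\mathbb Z^2$.*

*Proof.* Since $(1,0)\in\mathcal C_\theta$, we have $\ell\ge\pi$. If $\ell=\pi$, then $(1,0)$ is a maximizer along a minimizing path. Comparison with neighboring points of $\mathcal C_\theta$ gives

$$\dot\theta_1\ge0,\qquad\dot\theta_2\le\left(\omega\sin^2\theta_2+\omega^{-1}q(\theta_1)\cos^2\theta_2\right)\dot\theta_1.$$

The bracket is the speed of the Prüfer angle of (3). So some solution of (3) turns by at least $\pi$ in time $\pi$. After lowering $q$ by a nonnegative constant it turns by exactly $\pi$, which produces a negative real multiplier. This is impossible below the first antiperiodic eigenvalue (Magnus & Winkler, 1966). Hence $\ell>\pi$.

A closed polygon of winding number $k\ge1$ on the cylinder $\mathbb R^2/\mathbb Zw$ splits into simple loops, at least $k$ of which have winding number one. By approximation, every path with displacement $kw$ has length at least $k\ell$. Thus a minimizing path, continued periodically, is shortest between any two of its points.

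A flat path with displacement $kw$ has length at most $k\pi$. So the minimizer is an antiperiodic orbit, and $\ell\ge\sqrt{\mathcal N}$. Since $\Gamma$ has displacement $w$, also $\ell\le\sqrt{\mathcal N}$. By Lemma 3, every minimizer passes through $(0,\pi/2)$ modulo $\pi$. Two minimizers through the same point coincide, by the splicing rule. ∎

*Proof of Theorem 1.* The orbits considered are those with displacement $w$. Modulo $2\pi$, the translates of $\Gamma$ give exactly two orbits, $\Gamma_+$ and $\Gamma_-$. Lemmas 3, 4 and 6 give minimality, uniqueness, symmetry and hyperbolicity. Uniqueness and the bound $|I|<R$ give continuity in $h$. The implicit function theorem then gives analyticity. ∎

### 4.4 Connections between the two loops

Let $\Gamma_0$ be a lift of $\Gamma$ to the plane and let $\Gamma_1=\Gamma_0+(0,\pi)$. They represent opposite senses of rotation. Let $z(k,\varphi)$ be the point of the $k$-th vertical grid line at height $\varphi$ above $\Gamma_0$.

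Define the reduced length $\tilde L=L-(\ell/\pi)\int d\theta_1$, and the corresponding reduced distance. A vertical grid segment has $\tilde L$ at most its Euclidean length. For $k\le k'$, the reduced distance from $z(k,\varphi)$ to $z(k',\varphi')$ is therefore at least $-|\varphi-\varphi'|$.

Let $G(\varphi)$ be the reduced distance from $z(0,\varphi)$ to $z(1,\varphi)$. It is continuous in $(\varphi,h)$ and nonnegative. By Lemma 6 it vanishes only on $\pi\mathbb Z$.

The reduced distance $m_n$ from $z(-n,0)$ to $z(n,\pi)$ is nonincreasing in $n$ and lies in $[-\pi,\pi]$. Let $m=\lim m_n$.

A *connection* is a path passing in order through points $z(k,\varphi_k)$, $k\in\mathbb Z$, with $\varphi_{-\infty}=0$ and $\varphi_{+\infty}=\pi$. The lower limit of its reduced lengths between the lines $-n$ and $n$ is at least $m$. Call it *minimal* if equality holds. Equivalently, it is shortest between any two of its points. Since $\ell>\pi$, its long arcs are not flat, so it is an orbit.

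**Lemma 7.**

*(a) Minimal connections lie strictly between $\Gamma_0$ and $\Gamma_1$, and two that meet coincide.*

*(b) Minimal connections exist, and they are heteroclinic from $\Gamma_0$ to $\Gamma_1$.*

*(c) Take minimal connections at energies $h_n\to h>h_0$, translated by multiples of $w$ so that $\varphi_0\le\pi/2<\varphi_1$. A subsequence converges to a minimal connection at $h$. The tails enter the local unstable and stable manifolds within uniformly bounded times.*

*Proof.* If a minimal connection meets $\Gamma_0$, replace its past by that of $\Gamma_0$. The result is again minimal, which contradicts the splicing rule. The case of $\Gamma_1$ is the same. If two minimal connections meet, exchange their futures. The two new connections have total reduced length $2m$, so both are minimal, and the splicing rule applies. This proves (a).

In particular, a minimal connection misses its translate by $w$, so $\varphi_k$ is increasing. Its $k$-th step has reduced length at least $G(\varphi_k)-(\varphi_{k+1}-\varphi_k)$. Summing gives

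$$\sum_kG(\varphi_k)\le2\pi. \tag{7}$$

For existence, take a shortest path from $z(-n,0)$ to $z(n,\pi)$. For large $n$ it is an orbit. By the splicing rule it meets $\Gamma_0\cup\Gamma_1$ only at its ends. It also misses its translate by $w$. Otherwise we could remove an arc of displacement $w$ and insert one period of $\Gamma_0$ at the start, without increasing the length, contrary to the splicing rule. So its heights increase and satisfy (7).

Prolong these paths along $\Gamma_0$ and $\Gamma_1$, normalize them as in (c), and pass to a limit. The limit has monotone heights satisfying (7), so it is a connection. Between the lines $-j$ and $j$ its reduced length is at most $m+\varphi_{-j}+(\pi-\varphi_j)$. Hence it is minimal.

In (c), the orbits lie in a fixed compact set by Lemma 5. A limit is shortest on each arc, has monotone heights and satisfies (7). It is therefore a minimal connection. By monotonicity, the heights converge uniformly in $k$.

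Finally, a step whose two heights are close to $0$, or to $\pi$, is close in phase space to $\Gamma_0$, or to $\Gamma_1$. Indeed, limits of such steps are the minimizers of Lemma 6. This proves the remaining claims. ∎

Modulo translation by $w$, the orbits in $W^u(\Gamma_0)\setminus\Gamma_0$ form two circles, one for each branch. By Lemma 7, the minimal connections form a nonempty closed subset of their union. Define

$$E=\{h>h_0:\ \text{one whole branch consists of minimal connections}\}.$$

**Lemma 8.** *If $h\notin E$, then $W^u(\Gamma_0)$ crosses $W^s(\Gamma_1)$, with finite order, along some minimal connection.*

*Proof.* Fix a minimal connection. We first find a point on it where both manifolds are local graphs over $\theta$.

Suppose that the tangent plane of one manifold contained a vector $(0,\delta I)\neq0$ throughout a time interval off the grid. That plane projects onto the line of $\dot\theta=\partial_IH$. The variational equation would then make $\partial_I^2H\,\delta I$ parallel to $\partial_IH$. As $\partial_IH\cdot\delta I=0$, this contradicts Lemma 1. By analyticity such times are isolated, so the required point exists.

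Near it, the manifolds are analytic Lagrangian graphs $I^u(\theta)$ and $I^s(\theta)$. Let $\Psi(\theta)$ be the integral of $I\cdot d\theta-(\ell/\pi)d\theta_1$ along the unstable orbit from $\Gamma_0$ to $\theta$, followed by the stable orbit from $\theta$ to $\Gamma_1$. As before, the ends are taken as limits over vertical grid lines. Then

$$d\Psi=(I^u-I^s)\cdot d\theta,\qquad\Psi\ge m,$$

with equality on the given connection.

Restrict $\Psi$ to a short transverse segment with direction $n$. Over this segment, the position and $I\cdot n$ are local coordinates on the energy level. If $\Psi$ is nonconstant, it has a minimum of finite even order. Then $(I^u-I^s)\cdot n$ changes sign, which is the required crossing. If $\Psi$ is constant, all neighboring orbits of the branch are minimal connections.

So, if there is no crossing, the minimal connections form a nonempty open and closed subset of the two circles. This means $h\in E$. ∎

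**Lemma 9.** *If $h\in E$, the minimal connections, $\Gamma_0$, and their translates form the graph of a continuous, even, $\pi\mathbb Z^2$-periodic function $I(\theta)$. Let $\bar I_1$ be the mean of $I_1$ on a horizontal grid line, and $\bar I_2$ the mean of $I_2$ on a vertical one. Then $\bar I_1+\bar I_2=\ell/\pi$.*

*Proof.* On the cylinder, the branch projects injectively into the open strip between $\Gamma_0$ and $\Gamma_1$, by Lemma 7(a). The projection is open by invariance of domain, and proper by Lemma 7(c). So it is a homeomorphism onto the strip. By Lemma 7(a) there are no other minimal connections.

Adding $\Gamma_0$ and translating gives a continuous graph, which is a piecewise analytic Lagrangian torus. The symmetry $(\theta,t)\mapsto(-\theta,-t)$ maps minimal connections to translates of minimal connections, so $I$ is even. The two grid circles lift to cycles on the torus whose sum is homologous to $\Gamma$. Stokes' theorem gives $\pi\bar I_1+\pi\bar I_2=\ell$. ∎

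**Lemma 10.** *The set $E$ is closed in $(h_0,\infty)$, and each of its accumulation points there is an interior point of $E$.*

*Proof.* Let $h_n\in E$ tend to $h^*>h_0$, with $h_n\neq h^*$. We may assume that the same branch is involved for all $n$. Local unstable manifolds depend analytically on $h$. Each orbit of this branch at $h^*$ is therefore a limit of minimal connections, and is minimal by Lemma 7(c). So $h^*\in E$.

On a vertical grid line, parametrize a compact fundamental arc of the branch analytically by $\zeta(\tau,h)$. A fixed number of returns carries it into a neighborhood of $\Gamma_1$. There the local stable manifold has an analytic defining function. Evaluating that function on the image of $\zeta$ gives an analytic function $\Phi(\tau,h)$ for $h$ near $h^*$.

By Lemma 7(c), if the number of returns is large enough, then $\Phi(\cdot,h_n)\equiv0$ for large $n$. Hence $\Phi\equiv0$, and for all $h$ near $h^*$ the whole branch is heteroclinic. Since the branch is Lagrangian, all its orbits have the same reduced action.

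By Lemmas 7(c) and 9, a minimal connection at such an $h$ lies in this branch. All orbits of the branch therefore have reduced action $m$, and $h\in E$. ∎

### 4.5 High energies

**Lemma 11.** *The set $E$ is bounded.*

*Proof. Step 1: bounds on $\ell$.* The potential (2) decreases with $h$, so $\ell=\sqrt{\mathcal N}$ is nondecreasing.

A path along one horizontal and one vertical side of a grid square has length $\pi+\pi/\omega$. Cut its corner $(\pi/2,\pi/2)$ by a segment of velocity $(1,\omega)$ and duration $\pi/(6\omega)$. On this segment $\sin^2\theta_i\ge3/4$, so $H\le1$ implies $|I|\le4/3$. The saving is at least $\pi/(9\omega)$. Thus, for some fixed $\varepsilon>0$ and all large $h$,

$$1+\varepsilon\le\ell/\pi\le1+\frac{8}{9\omega}. \tag{8}$$

*Step 2: an escape criterion.* Let $a,b\ge1$. Since $f+g\le2$ on the energy level, $r^2\le3(1+ay^2)$ and $r^2\le3(1+bx^2)$. Therefore $\mathbf r\cdot\nabla V\le6/r^2$ and $\ddot r\ge-6/r^3$. So $\dot r^2-6/r^2$ is nondecreasing while $\dot r>0$. Any orbit that reaches $r\ge3$ with $\dot r\ge1$ is unbounded.

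*Step 3: a rectangle of escaping orbits.* Fix a small $\delta>0$. Consider the initial data

$$\theta_2=-\pi/2,\qquad -\pi/2+\delta\le\theta_1\le-\delta,\qquad\delta\le I_1\le1-\delta. \tag{9}$$

Here $y=0$, while $x,\dot x,\dot y$ are bounded below by a positive constant. On a fixed time interval, as long as $\dot x$ and $\dot y$ exceed half that constant, we have $x\ge C^{-1}$ and $y\ge t/C$. The equations of motion then give

$$|\ddot x|\le\frac{C}{1+at^2/C^2}+\frac Cb,\qquad\ddot y\ge-\frac Cb.$$

As $h\to\infty$, it follows that $\int|\ddot x|\,dt\to0$ and that the lower bounds on the velocities persist. Also $V\to0$ for $t>0$. So the motion tends, uniformly in the data, to a straight line traversed at speed $\sqrt2$. By Step 2, all orbits starting in (9) are unbounded for large $h$. The same holds with the roles of $x$ and $y$ exchanged.

*Step 4: contradiction.* Suppose that such a large $h$ lies in $E$. The graph of Lemma 9 consists of bounded orbits, so it avoids (9). By continuity, either $I_1<\delta$ throughout that interval of $\theta_1$, or $I_1>1-\delta$ throughout it. By evenness, the same alternative holds on the reflected interval. Hence $\bar I_1$ is within $3\delta$ of $0$ or $1$. Likewise $\omega\bar I_2$ is within $3\delta$ of $0$ or $1$.

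Thus $\ell/\pi$ is within $6\delta$ of one of $0$, $1/\omega$, $1$, $1+1/\omega$. For small $\delta$ this contradicts (8). ∎

*Proof of Theorem 2.* By Lemma 10, the accumulation points of $E$ form an open and closed subset of $(h_0,\infty)$. By Lemma 11 this subset is not the whole interval, so it is empty. For $h\notin E$, Lemma 8 and the reflection $y\mapsto-y$ give statement 1.

Modulo $\pi\mathbb Z^2$, the crossing connection is homoclinic to $\Gamma$. The return map to $x=0$ is defined near the closure of this orbit. Burns & Weiss (1995) proved that a homoclinic topological crossing of a hyperbolic periodic point yields a compact invariant set on which some iterate has the full two-shift as a factor. Their construction takes place near the homoclinic orbit. Return times there are bounded, and passing to a finite cover preserves entropy. This gives statement 2.

An analytic integral takes one value on $\Gamma_\pm$ and their invariant manifolds. Iterates of a crossing arc give infinitely many distinct arcs accumulating on a local unstable manifold. On each short transversal to that manifold, the integral takes this value infinitely often, and so is constant. It is therefore constant on an open set. The level is connected, being a radial graph over the sphere $S^3$ with a subset of the circle $p_x=p_y=0$ removed. This gives statement 3. ∎

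### 4.6 The axial orbit

*Proof of Proposition 3.* For $\omega=1$, the normal variational equation of $y=\sqrt2\cos t$ is

$$\ddot\xi+\tilde q\,\xi=0,\qquad\tilde q=(1+2a\cos^2t)^{-1}-2b\cos^2t.$$

Since $\tilde q<1$ almost everywhere, the first antiperiodic eigenvalue of $-d^2/dt^2-\tilde q$ is positive. Let $\lambda_p$ be its lowest $\pi$-periodic eigenvalue. By Hill's theory, the orbit is elliptic if $\lambda_p<0$ and hyperbolic if $\lambda_p>0$. This eigenvalue increases strictly with both $a$ and $b$.

The constant test function gives $\lambda_p<b-(1+2a)^{-1/2}$. For $b=3/2$, take $\psi=e^{-z/3}$ with $z=\cos2t$. Then

$$-\ddot\psi/\psi-\tilde q\ \ge\ \tfrac49z^2+\tfrac16z+\tfrac1{18}>0,$$

so $\lambda_p>0$. The unique zero of $\lambda_p$ in $b$ is $b_*(a)$, and all the claims follow. ∎

## 5. Discussion and conclusions

We have shown that chaos is the rule in the potential (1). For equal frequencies it occurs at all but a discrete set of energies, however weak the coupling. It arises from the splitting of the separatrices that join the clockwise and counterclockwise loops. It does not require an unstable axial orbit: for $A=B$, Proposition 3 shows that both axial orbits are elliptic at low energy.

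Several ideas in the proof are established ones.

- Shortest closed curves and their connections on a torus go back to Morse (1924) and Hedlund (1932); see Bangert (1988).
- The closest general results are those of Glasmachers & Knieper (2011) and Schröder (2013). They show that zero entropy forces invariant graphs for Riemannian and Finsler geodesic flows on the two-torus.
- The alternative between coinciding separatrices and positive entropy in analytic systems appears in de Paulo & Salomão (2017).
- Analytic dependence on a parameter was used to reach all but isolated parameter values in the Sitnikov problem (Moser, 1973).

The new ingredients are the convexity properties of Lemmas 1 and 2, the uniqueness and hyperbolicity of the least-action loop at every energy above $h_0$, and the obstruction of Lemma 11. Together they allow the splitting to be continued from arbitrarily high energies, through the escape energy, down to $h_0$.

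The result has limits. We do not know whether $E$ is empty, so no individual parameter choice, including the two plotted by Zotos (2013), is certified here. Positive topological entropy does not imply that the chaotic region has positive area. For $A\neq B$, the range $h\le h_0$ is not covered.
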